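\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\oW}{\overline{W}}
\newcommand{\tb}{\tilde b}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\begin{document}
\title{Uniform in bandwidth second order limit laws\\ for a class of kernel estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Varron and Van Keilegom identified the almost sure limit of the normalised maximal deviation of kernel regression type estimators, where the maximum runs over a location $z$, a function $g$ in a Vapnik--Chervonenkis class and a bandwidth $h\in[h_n,\mh_n]$. We determine the fluctuations of this maximum in the same generality. After a deterministic centring and a multiplication by $2\log h^{-d}$, the deviations have a supremum that converges in law to the Gumbel distribution and obeys two iterated logarithm laws with exact constants. No smoothness is added, and the whole range of bandwidths of the first order result is covered. Examples show that neither the centring nor the dependence of the weight on $h$ can be dropped. We also obtain a Gumbel law for the smoothed empirical likelihood ratio, uniformly in the location, the set and the bandwidth, which confirms a suggestion of those authors.
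\end{abstract}

\noindent{\large Key Words:} Local empirical processes, uniformity in the bandwidth, Gumbel law, law of the iterated logarithm, empirical likelihood.

\section{Introduction and statement of the main results}
Let $(Y_i,Z_i)_{i\ge1}$ be independent copies of a random vector $(Y,Z)$ of $\R^{d'}\times\R^d$, with law $P$. The stochastic errors of the usual kernel estimators of a density, a regression function or a conditional distribution are governed by the sums
\[
W_n(\theta):=\sum_{i=1}^n\big(\psi_\theta(Y_i,Z_i)-P\psi_\theta\big),\qquad
\psi_\theta(y,x):=\frac{\langle c_g(z),g(y)\rangle+d_g(z)}{\sqrt{f_Z(z)}}\,K\Big(\frac{x-z}{h}\Big).
\]
The index $\theta=(g,h,z)$ consists of a vector valued function $g$ from a class $\cG$, a bandwidth $h$ and a point $z$ of a compact set $H$. Einmahl and Mason (2000) found the exact almost sure rate of $\sup_{g,z}|W_n|$ along one bandwidth sequence. Varron and Van Keilegom (2011) made this result uniform in $h$ (Theorem \ref{T1} below), and left open the problem of a limit distribution, which they raised for the associated empirical likelihood statistic.

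This paper gives the next term in their theorem, both in distribution (Theorem \ref{T2}) and almost surely (Theorem \ref{T3}). These results are stated in Section \ref{ext}, and Section \ref{cent} examines their normalisation. Section \ref{el} treats empirical likelihood (Theorem \ref{T4}). The proofs occupy Sections \ref{P2}--\ref{P5}.

\subsection{A result of Varron and Van Keilegom}
Let $H\subset\R^d$ be compact with nonempty interior, and let $O\supset H$ be open. Write $L(h):=\log h^{-d}$, $\log_2n:=\log\log n$ and $\log_3n:=\log\log_2n$. The assumptions are the following.
\begin{itemize}
\item[$(Hf)$] $(Y,Z)$ has a density $f(y,z)$ that is continuous in $z\in O$. The marginal $f_Z(z)=\int f(y,z)dy$ is continuous on $O$, with positive lower and finite upper bounds there.
\item[$(HG)$] Each coordinate class of $\cG$ is VC subgraph. All coordinates are dominated by a finite measurable $G\ge1$ whose norm in $L^p$ of the law of $Y$ given $Z=z$ is bounded over $z\in O$, for some $p\in(2,\infty]$.
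\item[$(HC)$] The families $(c_g)$ and $(d_g)$ are uniformly bounded and equicontinuous on $O$.
\item[$(HK)$] $K$ is bounded, has bounded variation, vanishes off $[-1/2,1/2]^d$ and has integral $1$. Its translates and dilates form a VC subgraph class.
\item[$(HV)$] $h_n\downarrow0$, $\;nh_n^d\uparrow\infty$, $\;L(h_n)/\log_2n\to\infty$ and $h_n^d(n/L(h_n))^{1-2/p}\to\infty$.
\end{itemize}
Put
\[
\Delta^2(g,z):=\E\big((\langle c_g(z),g(Y)\rangle+d_g(z))^2\mid Z=z\big),\qquad \sigma:=\|K\|_2\sup_{g\in\cG,\,z\in H}\Delta(g,z).
\]
We use two conventions. First, the classes are pointwise measurable, so that suprema may be taken over countable sets. Second, $\sigma>0$, and $\sigma$ is unchanged when $H$ is replaced by its interior, as happens when $H$ is the closure of its interior. Some condition of this kind is already needed at first order, because an isolated point of $H$ contributes nothing to the limit.

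Given sequences $h_n\le\mh_n$, set $\Theta_n:=\cG\times[h_n,\mh_n]\times H$, $L_n:=L(\mh_n)$ and
\[
\oW_n(\theta):=\frac{|W_n(\theta)|}{\sigma\sqrt{2nh^dL(h)}},\qquad T_n:=\sup_{\theta\in\Theta_n}\oW_n(\theta).
\]
\begin{theo}[Varron, Van Keilegom, 2011]\label{T1}
Assume $(Hf)$, $(HG)$, $(HC)$ and $(HK)$. If $h_n$ and $\mh_n$ satisfy $(HV)$ and $h_n=o(\mh_n)$, then $T_n\to1$ almost surely.
\end{theo}

\subsection{Two extensions of Theorem \ref{T1}}\label{ext}
Let $b_n:=\inf\{b:\PP(T_n\le b)\ge e^{-1}\}$, and define
\[
\xi_n(\theta):=2L(h)\big(\oW_n(\theta)-b_n\big),\qquad S_n:=\sup_{\theta\in\Theta_n}\xi_n(\theta).
\]
\begin{theo}\label{T2}
Assume $(Hf)$, $(HG)$, $(HC)$ and $(HK)$, and let $h_n\le\mh_n$ both satisfy $(HV)$. Then $b_n\to1$ and, for every $x\in\R$,
\[
\lim_{n\to\infty}\PP(S_n\le x)=\exp(-e^{-x}).
\]
\end{theo}
\begin{theo}\label{T3}
If in addition $2h_n\le\mh_n$, then almost surely
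\[
\limsup_{n\to\infty}\;\sup_{\theta\in\Theta_n}\frac{\xi_n(\theta)}{\log\big(L(h)\log n\big)}=1,\qquad
\liminf_{n\to\infty}\frac{S_n}{\log_3n}=-1.
\]
\end{theo}
\begin{rem}\rm
Since $L(h)\le\log n$, Theorem \ref{T3} gives $|T_n-b_n|\le(1+o(1))\log_2n/L_n$ almost surely. This tends to $0$ by $(HV)$, so Theorem \ref{T1} follows. When $L_n\asymp\log n$, as for powers of $n$, we get $\limsup S_n/\log_2n=2$. In that case no deterministic centring approximates $T_n$ almost surely to within $o(\log_2n/\log n)$.
\end{rem}
\begin{rem}\rm
The related strong laws of Mason (2004), Einmahl and Mason (2005) and Varron (2008) are first order statements. Gumbel limits for a single bandwidth go back to Smirnov and to Bickel and Rosenblatt (1973). With many bandwidths, the closest results that we know are those of Sharpnack and Arias-Castro (2016), for boxes in Gaussian noise, and of Proksch, Werner and Munk (2018), for kernels subject to an average H\"older condition. The form of $\xi_n$ is that of their scale dependent calibrations; see also D\"umbgen and Spokoiny (2001). These limit theorems have explicit centrings, obtained from the local structure of a Gaussian field. No such structure is available here, since $\cG$ is an arbitrary VC class, the density is merely continuous, and for $p=\infty$ the ratio $nh_n^d/\log n$ may diverge arbitrarily slowly. Chernozhukov, Chetverikov and Kato (2014a) point out the difficulty of finding limit laws in such settings, and avoid it by a bootstrap. Classical analogues of Theorem \ref{T3} are due to Pickands (1969) for Gaussian sequences and to R\'ev\'esz (1982) for Wiener increments.
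\end{rem}
\begin{rem}\rm
Our main tool, Lemma \ref{ratio}, evaluates ratios of tail probabilities of a local supremum without evaluating the probabilities themselves. For a fixed Gaussian process, a statement of this kind follows from the concavity theorem of Ehrhard (1983). We use instead a change of Poisson intensity. Changes of measure for maxima of random fields were developed by Siegmund and Yakir (2000). Truncation and dyadic blocking follow Einmahl and Mason (2000, 2005).
\end{rem}

\subsection{The centring and the unweighted supremum}\label{cent}
The next corollary describes the limit laws of $T_n$ itself.
\begin{coro}\label{C1}
In Theorem \ref{T2}, suppose that $L(h_n)\le(\kappa+o(1))L_n$ for a finite $\kappa\ge1$. Then $2L_n(T_n-b_n)$ is tight, and each of its limit laws has a distribution function
\[
x\mapsto\exp\Big(-\int e^{-ux}\mu(du)\Big),
\]
where $\mu$ is a probability measure on $[1,\kappa]$. If $\kappa=1$, it converges to the Gumbel law.
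\end{coro}
One may hope to replace $b_n$ by a universal sequence, or to obtain a Gumbel limit for $T_n$ whatever $\kappa$. Both hopes fail, although $b_n$ is close to $1$ in smooth models.
\begin{prop}\label{Pr}
(i) In Theorem \ref{T2}, let $H$ be convex and $nh_n^d\ge n^{2/p}(\log n)^3$. Suppose that, for some $s\in(0,1]$, the $c_g$ and $d_g$ are $s$-H\"older uniformly in $g$, and $\int G^2(y)|f(y,z)-f(y,z')|dy\le C|z-z'|^s$ on $O$. Then $b_n=1+O(\log L_n/L_n)$. If also $2h_n\le\mh_n$, then $T_n=1+O(\log_2n/L_n)$ almost surely.

(ii) For every sequence $\dd_n\to0$ there is a model satisfying the assumptions of Theorem \ref{T1}, with $h_n=n^{-1/2}$ and $\mh_n=n^{-1/3}$, in which $b_n\le1-\dd_n$ for all large $n$.

(iii) For the kernel estimator of a uniform density on the line, there are sequences $h_n=o(\mh_n)$ satisfying $(HV)$ for which one of the limit laws in Corollary \ref{C1} is not of Gumbel type.
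\end{prop}

\subsection{Asymptotic confidence bands by empirical likelihood}\label{el}
Let $\mathcal C$ be a VC class of sets such that $\mathrm{Var}(1_B(Y)\mid Z=z)$ is bounded away from $0$ over $B\in\mathcal C$ and $z\in H$. For $\theta=(B,h,z)$ put
\[
m(\theta):=\frac{\E\,1_B(Y)K((Z-z)/h)}{\E\,K((Z-z)/h)},\qquad w_\theta(y,x):=\big(1_B(y)-m(\theta)\big)K\Big(\frac{x-z}h\Big).
\]
The empirical likelihood ratio at $m(\theta)$ (Owen, 2001) is
\[
\mathcal R_n(\theta):=\max\Big\{\prod_{i=1}^nnp_i:\ p_i\ge0,\ \sum_ip_i=1,\ \sum_ip_iw_\theta(Y_i,Z_i)=0\Big\},
\]
with $\max\emptyset=0$. Write $\cL_n:=-\log\mathcal R_n$. Suprema are now over $\mathcal C\times[h_n,\mh_n]\times H$. Varron and Van Keilegom (2011) showed that $T_n^*:=\sup\cL_n(\theta)/L(h)\to1$. On the basis of simulations, they suggested in their Remark 4 that a linear transformation of $\cL_n(\theta)/L(h)$, allowed to depend on $\theta$, might give a nondegenerate limit. This is indeed the case.
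\begin{theo}\label{T4}
Assume $(Hf)$ and $(HK)$, and let $h_n\le\mh_n$ satisfy $(HV)$ with $p=\infty$. Let $b_n^*$ be the $e^{-1}$-quantile of $T_n^*$. Then $b_n^*\to1$ and, for every $x\in\R$,
\[
\lim_{n\to\infty}\PP\Big(\sup_\theta\big\{\cL_n(\theta)-b_n^*L(h)\big\}\le x\Big)=\exp(-e^{-x}).
\]
Moreover, Corollary \ref{C1} holds for $L_n(T_n^*-b_n^*)$.
\end{theo}
\begin{rem}\rm
The empirical likelihood intervals with critical value $h^{db_n^*}\log(1/\lambda)$ therefore cover all the $m(\theta)$ simultaneously with probability tending to $\lambda\in(0,1)$. One constant calibrates all bandwidths and all levels. However, $b_n$ and $b_n^*$ depend on $P$, and we give neither a closed form nor an estimator for them.
\end{rem}

\section{Proof of Theorem \ref{T2}}\label{P2}
The letters $C$ and $c$ denote positive constants that may change from line to line. We write $R(\ell)$ for any term that is $O(e^{-(1+c)\ell})$, where $c>0$ may depend on fixed parameters such as $\dd$.

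\subsection{Three facts}
A class $\cF$ with envelope $F$ is of \emph{VC type} if, for all finite measures $Q$ and $0<\e\le1$, it can be covered by $(A/\e)^v$ balls of radius $\e\|F\|_{Q,2}$ in $L^2(Q)$. VC subgraph classes have this property. It is preserved by subclasses, finite unions, sums, products and Lipschitz maps. The characteristics $(A,v)$ of all the classes below are bounded.

Let $X$ be a compensated Poisson process with finite intensity $\nu$, and $\|X\|_\cF:=\sup_{\phi\in\cF}|X(\phi)|$.
\begin{fact}\label{F1}
Let $\cF$ be countable and of VC type, with $F\le\e$, $\nu(F^2)\le V$ and $\sup_\cF\nu(\phi^2)\le w\le V$. Put
\[
\mathfrak m:=C(A,v)\min\big\{\sqrt V,\ \sqrt{w\log(eV/w)}+\e\log(eV/w)\big\}.
\]
Then $\E\|X\|_\cF\le\mathfrak m$ and $\PP(\|X\|_\cF>2\mathfrak m+\sqrt{2wy}+3\e y)\le e^{-y}$ for $y>0$. The same holds, with $\nu=nP$, for the centred sums over an i.i.d.\ sample of size $n$.
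\end{fact}
For i.i.d.\ sums, the two moment bounds are Theorem 2.14.1 of van der Vaart and Wellner (1996) and Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014b). The tail bound is then the inequality of Bousquet (2002). The Poisson case is the limit in total variation of samples of size $N\to\infty$ from $\nu/N$, the remaining mass being put at a point where all functions vanish. In particular, if $\e\to0$, then $\E e^{\lambda\|X\|_\cF}$ is bounded for fixed $\lambda\in\R$ when $V=O(1)$, and tends to $1$ when $V\to0$.

The second fact follows from $\log\E e^{\lambda X(\phi)}=\nu(e^{\lambda\phi}-1-\lambda\phi)$ and the G\"artner--Ellis theorem.
\begin{fact}\label{F2}
If $\|\phi\|_\infty\to0$ and $w:=\nu(\phi^2)\to\infty$, then $\log\PP(X(\phi)>sw)\sim-s^2w/2$ for fixed $s>0$.
\end{fact}
\begin{fact}[Arratia, Goldstein, Gordon, 1989, Theorem 1]\label{F3}
Let $(A_\al)$ be finitely many events and $\lambda:=\sum\PP(A_\al)$. Suppose that $A_\al$ is independent of $(A_\beta)_{\beta\notin B_\al}$, where $\al\in B_\al$. Then
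\[
\big|\PP(\text{no }A_\al\text{ occurs})-e^{-\lambda}\big|\le\min(1,\lambda^{-1})\sum_\al\sum_{\beta\in B_\al}\big(\PP(A_\al)\PP(A_\beta)+1_{\al\ne\beta}\PP(A_\al\cap A_\beta)\big).
\]
\end{fact}

\subsection{Step 1: ratios of tail probabilities}
A \emph{local model} is a sequence of quadruples $(\nu,\cF,a,\ell)$, where $\ell\to\infty$, $\cF$ is a countable family of VC type, $a$ is a real function on $\cF$, and, uniformly in $\phi\in\cF$,
\[
\|F\|_\infty\to0,\qquad\nu(F^2)=O(\ell),\qquad\nu(\phi^2)\le(2+o(1))\ell,\qquad a(\phi)=(2+o(1))\ell.
\]
Set $S:=\sup_\cF(X(\phi)-a(\phi))$, $\chi(s):=\min(1,e^{2s})$, and
\[
\pi(x):=\PP(S>x),\qquad q(x):=\E\chi(S-x).
\]
Adding $o(\ell)$ to $a$ gives another local model. Since the sequence is arbitrary, the estimates below are uniform over any collection of models that satisfies these conditions uniformly.

\begin{lem}\label{ratio}
Fix $\dd>0$. For large $\ell$, uniformly in $x=o(\ell)$, we have $q(x)\le3\pi(x)+R(\ell)$ and
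\[
e^{-x-\dd(1+|x|)}\pi(0)-R(\ell)\le\pi(x)\le e^{-x+\dd(1+|x|)}\pi(0)+R(\ell).
\]
\end{lem}
\textbf{Proof}: Fix a small $\eta>0$. The constants in $O(\eta)$ are absolute, and $\|\cdot\|=\|\cdot\|_\cF$.

\emph{A good event.} By Fact \ref{F1}, $\|X\|$ is stochastically smaller than $O(\sqrt\ell)+\sqrt{2w\mathbf e}+o(1)\mathbf e$, with $w=(2+o(1))\ell$ and $\mathbf e$ standard exponential. Using $\sqrt{2w\mathbf e}\le w/(2t)+t\mathbf e$ with $t\uparrow1$ slowly, we get
\begin{equation}\label{mgf}
\E e^{\|X\|}\le e^{\ell+o(\ell)},\qquad\E e^S\le e^{-\ell+o(\ell)}.
\end{equation}
Choose a bounded number of functions $\phi_j\in\cF$ such that each $\phi$ has an index $j(\phi)$ with $\nu((\phi-\phi_{j(\phi)})^2)\le\eta^2\ell/64$. Let $\cE$ be the event on which
\begin{itemize}
\item[(a)] $\|X\|\le2(1+\eta)\ell$ and $S\ge-\eta\ell/3$;
\item[(b)] $|X(\phi-\phi_{j(\phi)})|\le\eta\ell/2$ for all $\phi$;
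\item[(c)] $X(\phi+\phi')<4(1-\eta)\ell$ for all $\phi,\phi'$ with $\nu(\phi\phi')\le2(1-7\eta)\ell$.
\end{itemize}
Condition (b) fails with probability at most $e^{-2\ell}$, by Fact \ref{F1}. The midpoints $(\phi+\phi')/2$ in (c) have variance at most $2(1-3\eta)\ell$, and $(1-3\eta)(1+\eta)<(1-\eta)^2$. So (c) fails with probability at most $e^{-(1+\eta)\ell}$. For (a) we use (\ref{mgf}), noting that $\chi(S)\le e^{S-\eta\ell/3}$ when $S<-\eta\ell/3$. Hence $\E(\chi(S);\cE^c)=R(\ell)$. By (\ref{mgf}) again, $\E(e^{\|X\|/2\ell};\|X\|>4\ell)\le e^{-2\ell}$, and therefore
\begin{equation}\label{bad}
\E\big(\chi(S)e^{\|X\|/2\ell};\cE^c\big)=R(\ell).
\end{equation}

\emph{A change of intensity.} For a bounded function $\mathbf x$ on $\cF$, let $S(\mathbf x):=\sup(\mathbf x-a)$ and
\[
\omega_j(\mathbf x):=\frac{e^{\mathbf x(\phi_j)/\sqrt\ell}}{\sum_ie^{\mathbf x(\phi_i)/\sqrt\ell}},\qquad\Phi_j(\mathbf x):=\omega_j(\mathbf x)\chi(S(\mathbf x)).
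\]
For the supremum norm, $\log\omega_j$ is $2\ell^{-1/2}$-Lipschitz and $\log\Phi_j$ is $3$-Lipschitz. Fix $|s|\le1$ and put $u_j:=s\phi_j/(2\ell)$. The Poisson law with intensity $e^{u_j}\nu$ has density
\[
\exp\big(X(u_j)-\nu(e^{u_j}-1-u_j)\big)=(1+o(1))e^{sX(\phi_j)/2\ell}
\]
with respect to that with intensity $\nu$. This change of intensity shifts the mean by
\[
m_j(\phi):=\nu((e^{u_j}-1)\phi)=s\,\nu(\phi_j\phi)/(2\ell)+o(1),\qquad\|m_j\|\le2.
\]
Take independent compensated Poisson processes $X_0,X_+,X_-$ with intensities $\min(1,e^{u_j})\nu$, $(e^{u_j}-1)^+\nu$ and $(e^{u_j}-1)^-\nu$. The law of $X$ is that of $X_0+X_-$ under the old intensity, and that of $X_0+X_++m_j$ under the new one. The intensities of $X_\pm$ integrate $F^2$ to $O(\|F\|_\infty)=o(1)$, so $\E e^{\lambda\|X_\pm\|}\to1$ for $\lambda=\pm3$. By independence and the Lipschitz bound, both $\E\Phi_j(X_0+X_\pm+m_j)$ are equivalent to $\E\Phi_j(X_0+m_j)$. Thus
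\begin{equation}\label{key}
\E\Phi_j(X+m_j)=(1+o(1))\,\E\big(\Phi_j(X)e^{sX(\phi_j)/2\ell}\big).
\end{equation}

\emph{Summation over $j$.} Call $\phi$ \emph{high} if $X(\phi)\ge2(1-\eta)\ell$. On $\cE$, conditions (a) and (b) give $\max_jX(\phi_j)\ge(2-\eta)\ell$. So the $\phi_j$ that are not high have total weight $\sum\omega_j(X)=O(e^{-\eta\sqrt\ell})$. For these $j$, both integrands in (\ref{key}) are at most $C\Phi_j(X)$ on $\cE$.

Now let $\phi_j$ be high. On $\cE$ we have $e^{sX(\phi_j)/2\ell}=(1+O(\eta))e^s$. Every $\phi$ with $X(\phi)-a(\phi)\ge S-5$ is also high, so (c) and the Cauchy--Schwarz inequality give $m_j(\phi)=s+O(\eta)$. The other $\phi$ do not affect $S(X+m_j)$, because $\|m_j\|\le2$. Hence $S(X+m_j)=S+s+O(\eta)$. Also $\omega_j(X+m_j)=(1+o(1))\omega_j(X)$. Summing (\ref{key}) over $j$, and using (\ref{bad}) off $\cE$, we obtain
\begin{equation}\label{step}
q(-s)=(1+O(\eta))e^sq(0)+R(\ell),\qquad|s|\le1.
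\end{equation}

\emph{Conclusion.} Since $q(x)=\int_{-\infty}^x2e^{2(y-x)}\pi(y)dy$, we have $e^{2s}q(s)-q(0)=\int_0^s2e^{2y}\pi(y)dy$. Taking $s=\pm\sqrt\eta$, the monotonicity of $\pi$ and (\ref{step}) yield
\[
\pi(0)=\big(\tfrac12+O(\sqrt\eta)\big)q(0)+R(\ell).
\]
This relation and (\ref{step}) hold uniformly after shifting $a$ by $o(\ell)$. It remains to iterate (\ref{step}) $\lceil|x|\rceil$ times, which multiplies the remainder by $e^{o(\ell)}$ only, and to take $\eta$ small. $\Box$
\medskip

Let $\tau_1<\tau_2<\cdots$ be the points of a unit Poisson process on $[0,\infty)$, independent of the sample, and put
\[
X_t(\phi):=\sum_{i:\,\tau_i\le t}\phi(Y_i,Z_i)-tP\phi.
\]
Multiplying a class of VC type by the indicators of time intervals preserves that property. So Fact \ref{F1} also controls suprema over $t$.

\begin{lem}\label{time}
Consider a local model with $\nu=nP$, and an interval $\cT\ni n$ of length $O(n/\ell)$. Let $S^+$ and $S^-$ be the supremum and the infimum over $t\in\cT$ of $S(t):=\sup_\cF(X_t-a)$. Uniformly in $x=o(\ell)$,
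\[
\PP(S^+>x)\le\E\chi(S^+-x)\le C\,\PP(S^->x)+R(\ell).
\]
If the length is $o(n/\ell)$, then $\PP(S^+>x)\le(1+\dd)\PP(S^->x)+R(\ell)$ for each fixed $\dd>0$.
\end{lem}
\textbf{Proof}: Let $t_0:=\inf\cT$, and let $\pi$ and $q$ refer to $S(t_0)$. The variable $\zeta:=\sup_{t\in\cT}\|X_t-X_{t_0}\|_\cF$ is independent of $S(t_0)$, and $|S^\pm-S(t_0)|\le\zeta$. For $u>0$ this gives
\begin{gather*}
\E\chi(S^+-x)\le q(x)\E e^{2\zeta},\qquad\PP(S^->x)\ge\pi(x+u)\PP(\zeta\le u),\\
\PP(S^+>x)\le\pi(x-u)+q(x)\E(e^{2\zeta};\zeta>u).
\end{gather*}
By Fact \ref{F1}, $\E e^{3\zeta}=O(1)$, and in the second case $\zeta\to0$ in probability. Apply Lemma \ref{ratio}, with $u$ large in the first case and small in the second. $\Box$

\subsection{Step 2: discretisation and truncation}
The integers $2^r\le n<2^{r+1}$ form the \emph{epoch} $r$. By $(HV)$, each of $h_n^d$ and $\mh_n^d$ varies by a factor at most $2$ in an epoch. Partition the indices $\theta$ with $h\in[h_{2^{r+1}},\mh_{2^r}]$ into \emph{cells}. A cell $\al$ of level $k$ consists of the indices with $2^{-k-1}<h\le2^{-k}$ and $z\in H\cap2^{-k}(\mathbf j+[0,1)^d)$, for some $\mathbf j\in\mathbb Z^d$. Put
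\[
\ell_\al:=L(2^{-k}),\qquad D_\al:=2^{-k}(\mathbf j+[-1,2)^d).
\]
For $\theta\in\al$, we have $L(h)=\ell_\al+O(1)$, and $\psi_\theta(y,x)=0$ unless $x\in D_\al$. Also $L_n-O(1)\le\ell_\al\le Cr$, and there are $O(e^{\ell_\al})$ cells of level $k$. Write $\rho$ for any term that is $O(e^{-cL_n})$. Then
\[
\sum_\al R(\ell_\al)=\rho,\qquad\text{and, by $(HV)$,}\qquad\rho=o(r^{-A})\text{ for every }A.
\]

Let $\gamma:=(2^r/r)^{1/p}$ if $p<\infty$. If $p=\infty$, let $\gamma$ be the bound in $(HG)$. Define
\[
\phi_{n,\theta}:=\sigma^{-1}\sqrt{2L(h)/(nh^d)}\;\psi_\theta\,1_{\{G(y)\le\gamma\}}.
\]
The class $\cF_\al$ of all $\pm\phi_{n,\theta}$, with $\theta\in\al$ and $n$ in the epoch, is of VC type with envelope
$F_\al:=C(\ell_\al2^{dk-r})^{1/2}G1_{\{G\le\gamma\}}1_{D_\al}$. Uniformly in cells $\al,\beta$, Borel sets $D\subset\R^d$ and indices $\theta$,
\begin{gather}
2^rP(F_\al^21_D)\le C\ell_\al2^{dk}|D\cap D_\al|,\qquad\|F_\al\|_\infty=o(\ell_\al/\ell_\beta),\label{env}\\
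nP\phi_{n,\theta}^2=2L(h)\big(\sigma^{-2}\Delta^2(g,z)\|K\|_2^2+o(1)\big).\label{var}
\end{gather}
The first bound follows from $(Hf)$ and $(HG)$. For the second, the bound on $\|F_\al\|_\infty/\ell_\al$ increases with $k$, and at the finest level $\|F_\al\|_\infty^2\le C\gamma^2L(h_n)/(nh_n^d)\to0$ by $(HV)$. For (\ref{var}), Scheff\'e's lemma and H\"older's inequality give $\int G^2|f(y,z)-f(y,z')|dy\to0$ as $|z-z'|\to0$, uniformly near $H$, while truncation changes the conditional second moment by $o(1)$. This also shows that each $\Delta(g,\cdot)$ is continuous.

Put $U_\al:=\sup_{t\le2^{r+2}}\|X_t\|_{\cF_\al}$. By Fact \ref{F1} and (\ref{env}),
\begin{equation}\label{U}
\PP(U_\al>\ell_\al/2)\le e^{-c\ell_\al},
\end{equation}
and this remains true if $\cF_\al$ is multiplied by a fixed indicator.

\begin{lem}\label{red}
Almost surely, uniformly in $\theta\in\Theta_n$,
\[
\max\big\{2L(h)\oW_n(\theta),\tfrac32L(h)\big\}=\max\big\{|X_{\tau_n}(\phi_{n,\theta})|,\tfrac32L(h)\big\}+o(1).
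\]
\end{lem}
\textbf{Proof}: Write $\phi=\phi_{n,\theta}$, and $\bar\phi$ for the same function without truncation. Then $2L(h)\oW_n(\theta)$ is the absolute value of
\[
X_{\tau_n}(\phi)+(\tau_n-n)P\phi-nP(\bar\phi-\phi)+\sum_{i\le n}(\bar\phi-\phi)(Y_i,Z_i).
\]
As $\tau_n-n=O(\sqrt{n\log_2n})$, the second term is $O(\sqrt{h^dL(h)\log_2n})=o(1)$. This settles the case $p=\infty$.

Let $p<\infty$. The third term is $O(\sqrt n\,\gamma^{1-p})=o(1)$. By the strong law of large numbers for $G(Y_i)^p1_O(Z_i)$, the last term is $O(r\gamma\sqrt{L(h)/(nh^d)})$. This is $o(L(h))$, because $r^2\gamma^2=o(nh_n^dL(h_n))$. Indeed, this relation follows from $(HV)$ when $L(h_n)\ge c\log n$, and from $nh_n^d\ge n^{1-c}$ otherwise, with $c=1/2-1/p$.

The last term vanishes for $\theta\in\al$ unless $D_\al$ contains a \emph{large} point, that is, one with $\tau_i\le2^{r+2}$, $Z_i\in O$ and $G(Y_i)>\gamma$. Large points are independent of the $U_\al$, their expected number is $O(r)$, and each lies in at most $3^d$ sets $D_\al$ of a given level. By (\ref{U}), the probability that some cell has both a large point and $U_\al>\ell_\al/2$ is at most $Cr\rho$. This is summable in $r$. So, eventually, both maxima equal $\frac32L(h)$ in every cell with a large point. $\Box$
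\medskip

We can now check that, in probability,
\begin{equation}\label{first}
\sup_{\theta\in\Theta_n}|X_{\tau_n}(\phi_{n,\theta})|/(2L(h))\to1.
\end{equation}
Fix $\dd>0$. By Fact \ref{F1}, outside an event of probability $\rho$, every cell satisfies $\|X_t-X_n\|_{\cF_\al}\le\dd\ell_\al$ for $|t-n|\le n^{2/3}$, and $\sup_{\theta\in\al}|X_n(\phi_{n,\theta})|\le2(1+\dd)\ell_\al$. This gives the upper bound. Next, let $0<b<b'<1$. By (\ref{var}), for some $g$ and all $z$ in some ball of $H$, we have $nP\phi_{n,\theta}^2\ge2b'L(h_n)$ at $h=h_n$. Among these functions, $ch_n^{-d}$ have disjoint supports. The corresponding variables $X_n(\phi_{n,\theta})$ are independent, and by Fact \ref{F2} each exceeds $2bL(h_n)$ with probability at least $h_n^{d((b/b')^2+o(1))}$. This proves (\ref{first}). By Lemma \ref{red}, $T_n\to1$ in probability, so $b_n\to1$.

\subsection{Step 3: Poisson approximation across bandwidths}
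Two distinct cells are \emph{neighbours} if their sets $D$ intersect and their levels differ by at most $M$, a constant chosen below. Each cell has a bounded number of neighbours. Order the cells, and let $N_\al$ be the set of neighbours that precede $\al$.

\begin{lem}\label{pois}
Let $A_\al\subset\{U_\al>\ell_\al\}$ be events, where $A_\al$ is determined by the points $(\tau_i,Y_i,Z_i)$ with $Z_i\in D_\al$. Put $A'_\al:=A_\al\setminus\bigcup_{\beta\in N_\al}A_\beta$, $\Lambda:=\sum\PP(A_\al)$ and $\Lambda':=\sum\PP(A'_\al)\le\Lambda$. Then the probability $P_0$ that no $A_\al$ occurs satisfies
\[
|P_0-e^{-\Lambda'}|\le(1+\Lambda)\rho,\qquad P_0\le e^{-\Lambda/C}+\rho.
\]
\end{lem}
\textbf{Proof}: Let $\al$ and $\beta$ have levels $k$ and $k+j$, with $j>M$. Split each $\phi\in\cF_\al$ as $\phi1_{D_\beta}+\phi1_{D_\beta^c}$. Apply Fact \ref{F1} to the first parts, with $y=3\ell_\beta$ and $w=V=C\ell_\al2^{-j}$. As $\ell_\beta\le(1+j)\ell_\al$, it follows from (\ref{env}) that their supremum exceeds
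\[
C\sqrt{\ell_\al}+C\ell_\al\sqrt{(1+j)2^{-j}}+o(\ell_\al)
\]
with probability at most $e^{-3\ell_\beta}$. We fix $M$ so that this threshold is below $\ell_\al/2$. The second parts are independent of $A_\beta$. So (\ref{U}) gives
\begin{equation}\label{pair}
\PP(A_\al\cap A_\beta)\le e^{-c\ell_\al}\PP(A_\beta)+e^{-3\ell_\beta}.
\end{equation}
The same bound holds by independence if $D_\al\cap D_\beta=\emptyset$. For neighbours, $A'_\al\cap A'_\beta=\emptyset$. Thus the right side of (\ref{pair}) bounds $\PP(A'_\al\cap A'_\beta)$ for all distinct cells with $\ell_\al\le\ell_\beta$.

The event $A'_\al$ is determined by the points above the union $D'_\al$ of $D_\al$ and the sets $D$ of its neighbours. For a given $\beta$, at each level not finer than that of $\beta$, only $O(1)$ cells have $D'_\al\cap D'_\beta\ne\emptyset$. By (\ref{U}) and (\ref{pair}), the double sum in Fact \ref{F3} for the events $A'_\al$ is at most $(1+\Lambda)\rho$. Since $\bigcup A'_\al=\bigcup A_\al$, the first claim follows.

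For the second claim, divide the cells into $C$ groups, none containing two neighbours. Keep only a group of total probability at least $\Lambda/C$. For that group $A'_\al=A_\al$, and the factor $\min(1,\lambda^{-1})$ in Fact \ref{F3} reduces the error to $\rho$. $\Box$

\subsection{Step 4: end of the proof of Theorem \ref{T2}}
The next lemma is stated so that it also applies in Section \ref{P4}.
\begin{lem}\label{gum}
For each $n$, attach to each cell $\al$ a family of functions with an envelope satisfying (\ref{env}), and thresholds $a(\phi)$. Assume that they form local models with $\nu=nP$ and $\ell=\ell_\al$, uniformly in $\al$. Put $S_\al(t):=\sup(X_t-a)$ over this family, and suppose that $\liminf\PP(\max_\al S_\al(\tau_n)\le1)>0$. Then $\sum_\al\PP(S_\al(n)>0)=O(1)$, and there are numbers $0\le\lambda_\al\le\PP(S_\al(n)>0)$ such that
\begin{equation}\label{form}
\PP\big(S_\al(\tau_n)\le x_\al\text{ for all }\al\big)=\exp\Big(-\sum_\al\lambda_\al e^{-x_\al}\Big)+o(1)
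\end{equation}
whenever the $x_\al$ are uniformly bounded and $x_\al-x_\beta\to0$ uniformly over neighbours.
\end{lem}
\textbf{Proof}: Take $\cT=[n-n^{2/3},n+n^{2/3}]$, which contains $\tau_n$ with probability tending to $1$. The hypothesis and Lemma \ref{pois}, applied to the events $\{S_\al^->1\}$, give $\sum\PP(S_\al^->1)=O(1)$. By Lemmas \ref{ratio} and \ref{time}, $\sum\PP(S_\al(n)>x_\al)=O(1)$ and $\sum\PP(S^-_\al\le x_\al<S^+_\al)\to0$. So we may replace $\tau_n$ by $n$ in (\ref{form}).

Apply Lemma \ref{pois} to $A_\al=\{S_\al(n)>x_\al\}$, and let $\lambda_\al$ be the value of $\PP(A'_\al)$ when all the $x_\beta$ vanish. We have
\[
\PP(A'_\al)=\PP\Big(\max_{\beta\in N_\al\cup\{\al\}}(S_\beta(n)-x_\beta)>0\Big)-\PP\Big(\max_{\beta\in N_\al}(S_\beta(n)-x_\beta)>0\Big).
\]
Each maximum is the supremum of a local model. By Lemma \ref{ratio}, for every fixed $\dd>0$,
\[
|\PP(A'_\al)-e^{-x_\al}\lambda_\al|\le C\dd\sum_{\beta\in N_\al\cup\{\al\}}\PP(S_\beta(n)>0)+R(\ell_\al).
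\]
These errors sum to $O(\dd)+\rho$, which proves (\ref{form}). $\Box$
\medskip

For a set $I$ of bandwidths, define
\begin{gather*}
S_\al(n,I,b;t):=\sup\big\{|X_t(\phi_{n,\theta})|-2bL(h):\ \theta\in\al,\ h\in I\big\},\\
\Lambda(n,I,b;x):=\sum_\al\PP\big(S_\al(n,I,b;n)>x\big).
\end{gather*}
We abbreviate these to $S_{n,\al}(t)$ and $\Lambda_n(x)$ when $I=[h_n,\mh_n]$ and $b=b_n$. Since $b_n\to1$, the $S_{n,\al}$ come from local models. By definition of $b_n$,
\[
\PP(S_n\le-\dd)\le e^{-1}\le\PP(S_n\le0)\qquad\text{for all }\dd>0.
\]
By Lemma \ref{red}, Lemma \ref{gum} applies and gives $\PP(S_n\le x)=\exp(-e^{-x}\sum\lambda_\al)+o(1)$. The last display forces $\sum\lambda_\al\to1$, and Theorem \ref{T2} is proved. We also record that, for some constant $K_0$ and all large $n$,
\begin{equation}\label{mass}
1/2\le\Lambda_n(0)\le K_0.
\end{equation}
For Corollary \ref{C1}, take $x_\al=x\ell_\al/L_n$ in (\ref{form}). The measure $\mu$ is then a weak limit point of the measures that put mass $\lambda_\al$ at $\ell_\al/L_n$. $\Box$

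\section{Proof of Theorem \ref{T3}}\label{P3}
Fix $0<\dd<1/4$. All shifts of order $\log r$ are $o(\ell_\al)$ by $(HV)$, so Lemmas \ref{ratio} and \ref{time} apply to them. By Lemma \ref{red}, we may replace $\xi_n(\theta)$ by $|X_{\tau_n}(\phi_{n,\theta})|-2b_nL(h)$. Almost surely, $|\tau_n-n|\le n^{2/3}$ for large $n$.

Within an epoch, $\phi_{m,\theta}=\sqrt{n/m}\,\phi_{n,\theta}$. Hence, if $|n-m|=O(2^r/\ell_\al)$, $b=1+o(1)$, $b'-b=O(1/\ell_\al)$ and $x=o(\ell_\al)$, then
\begin{equation}\label{comp}
S_\al(m,I,b';t)>x\quad\Longrightarrow\quad S_\al(n,I,b;t)>x-C.
\end{equation}
Finally, $h_*:=h_{2^r}$ lies in $[h_n,\mh_n]$ for all $n$ in the epoch, because $h_*\le2h_n\le\mh_n$.

\subsection{Outer bounds}
\subsubsection{The limit superior is at most $1$}
Divide the bandwidths of the epoch into $O(\log r)$ intervals $J$, each lying on one side of $h_*$, and each such that $\ell\le L(h)\le2\ell$ on $J$ for some $\ell$. Fix one of them. The sets $I_n:=J\cap[h_n,\mh_n]$ are monotone in $n$. We run through the epoch in the direction in which they shrink.

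Let $\e_r\to0$ be the maximum of $|b_n-1|$ over the epoch. Let $\tb_n$ be the least $b\ge1-\e_r$ with $\Lambda(n,I_n,b;0)\le K_0$. By (\ref{mass}), $\tb_n\le b_n$. Suppose that $m$ comes after $n$ and $|m-n|\le2^{r+1}/\ell$. Then (\ref{comp}) and Lemmas \ref{ratio} and \ref{time} give
\[
\Lambda(m,I_m,\tb_n+C_1/\ell;0)\le Ce^{-C_1}K_0+\rho,
\]
with $C$ independent of the constant $C_1$. For $C_1$ large, it follows that $\tb_m\le\tb_n+C_1/\ell$.

Cut the epoch into $\lceil\ell\rceil$ consecutive blocks of nearly equal length. Let $n_i$ be the first element of block $i$, and let $n_{\lceil\ell\rceil+1}$ be the last element of the epoch. On block $i$,
\[
\tb_{n_{i+1}}-C_1/\ell\le\tb_n\le\tb_{n_i}+C_1/\ell.
\]
So the block splits into at most $\ell(\tb_{n_i}-\tb_{n_{i+1}})+2C_1+1$ groups, on each of which $\tb_n$ varies by at most $1/\ell$. These numbers telescope, and there are $O(\ell)$ groups in all.

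Let $m$ be the first element of a group and $x:=(1+3\dd)\log(\ell r)$. Suppose that $\xi_n(\theta)>x$ for some $n$ in the group and some $\theta$ with $h\in I_n$. By (\ref{comp}), $S_\al(m,I_m,\tb_m;t)>x-C$ for some $\al$ and some $t$ with $|t-m|\le C2^r/\ell$. By Lemmas \ref{ratio} and \ref{time}, the latter event has probability at most
\[
Ce^{-(1-\dd)x}+\rho\le C(\ell r)^{-1-\dd}.
\]
Summing over the groups and the intervals $J$ gives $O(r^{-1-\dd}\log r)$. The Borel--Cantelli lemma concludes.

\subsubsection{The limit inferior is at least $-1$}
By (\ref{mass}), for each $n$ one of the intervals $[h_n,h_*]$ and $[h_*,\mh_n]$, call it $I_n$, satisfies $\Lambda(n,I_n,b_n;0)\ge1/4$. Divide the epoch into $O(r^2)$ groups such that, in each, the side is fixed, $n$ varies by at most $2^r/r$ and $b_n$ by at most $1/r$. In a group, let $m$ have the smallest $I_m$. Put $x:=-(1+3\dd)\log\log r$ and
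\[
A_\al:=\big\{S_\al(m,I_m,b_m;t)>x\text{ whenever }|t-m|\le2^{r+1}/r\big\}.
\]
Lemmas \ref{ratio} and \ref{time} give $\sum\PP(A_\al)\ge c(\log r)^{1+\dd}$. By Lemma \ref{pois}, the probability that no $A_\al$ occurs is $o(r^{-4})$. If one occurs, (\ref{comp}) gives $S_n\ge x-C$ for every $n$ in the group. The Borel--Cantelli lemma concludes again.

\subsection{Inner bounds}
We use the epochs $r=r_j:=\lceil j^{1+\dd/4}\rceil$. Put $t_j:=2^{r_{j-1}+2}$ and $X^{(j)}_t:=X_{t_j+t}-X_{t_j}$. For large $j$, the processes $(X^{(j)}_t)_{t\le3\cdot2^{r_j}}$ are independent. We have
\[
X_{\tau_n}=X_{t_j}+X^{(j)}_{\tau_n-t_j},\qquad\tau_n-t_j\in\cT_n:=[n-n/r,\,n+n/r]\ \text{ eventually}.
\]
The variables $\zeta_\al:=\|X_{t_j}\|_{\cF_\al}$ are independent of $X^{(j)}$. Since $t_j2^{-r}=o(r^{-A})$ for every $A$, Fact \ref{F1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{past}
\max_\al\E\big(e^{2\zeta_\al};\zeta_\al>1\big)=o(r^{-2}).
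\end{equation}
In the rest of this section, $S_{n,\al}(t)$ is computed from $X^{(j)}$, which is a copy of $X$. Its supremum and infimum over $\cT_n$ are $S^+_{n,\al}$ and $S^-_{n,\al}$.

\subsubsection{The limit inferior is at most $-1$}
Let $n=2^r$ and $x:=-(1-2\dd)\log\log r$. By (\ref{mass}) and Lemmas \ref{ratio} and \ref{time},
\[
\sum_\al\PP(S^+_{n,\al}>x)\le\sum_\al\E\chi(S^+_{n,\al}-x)\le C(\log r)^{1-\dd}.
\]
By Lemma \ref{pois}, the event $\{\max_\al S^+_{n,\al}\le x\}$ has probability at least $r^{-1/2}$. These events are independent in $j$, so infinitely many occur. By (\ref{past}), the probability that some cell has both $\zeta_\al>1$ and $S^+_{n,\al}+\zeta_\al>x$ is $o(r^{-2}\log r)$, which is summable. Hence $S_n\le x+2$ infinitely often.

\subsubsection{The limit superior is at least $1$}
Fix a cell $\al$ and write $\ell=\ell_\al$. Put $x_\al:=(1-2\dd)\log(\ell r)$ and $\pi_n:=\PP(S_{n,\al}(n)>x_\al)$. Let $\cN$ be the set of integers in $[2^r,2^r(1+1/\log r)]$, and let $N:=\lceil2^r(\log r)^2/\ell\rceil$. We claim that, for $n,m\in\cN$ with $m-n\ge N$,
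\begin{equation}\label{decor}
\PP\big(S_{n,\al}(n)>x_\al,\ S_{m,\al}(m)>x_\al\big)\le e^{-c(\log r)^2}(\pi_n+\pi_m)+R(\ell).
\end{equation}
Put $v:=2\ell(m-n)/n$, so that $(\log r)^2\le v=o(\ell)$. Put also $\tilde S:=S_{m,\al}(n)-x_\al$. By Fact \ref{F1}, the supremum over $\cF_\al$ of the increment between times $n$ and $m$ exceeds $v/4$ with probability at most $e^{-cv}$. By independence, the left side of (\ref{decor}) is at most $e^{-cv}\pi_n+\PP(\tilde S>-v/4)$.

By Fact \ref{F1} again, the functions with $nP\phi^2\le1.9\,\ell$ produce $\tilde S>-v$ with probability $R(\ell)$ only. For any other function $\pm\phi_{m,\theta}$, the increment has variance between $0.95v$ and $(1+o(1))v$. By Fact \ref{F2}, it exceeds $v$ with probability at least $e^{-0.6v}$. Conditioning on the process up to time $n$, we get
\[
\pi_m\ge e^{-0.6v}\big(\PP(\tilde S>-v)-R(\ell)\big).
\]
Lemma \ref{ratio} now yields
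\[
\PP(\tilde S>-v/4)\le e^{-0.7v}\PP(\tilde S>-v)+R(\ell)\le e^{-v/10}\pi_m+R(\ell),
\]
which proves (\ref{decor}).

Let $A_\al:=\bigcup_{n\in\cN}\{S^-_{n,\al}>x_\al\}$. An arithmetic progression of step $N$ in $\cN$ has at most $\ell$ terms. Along it, Lemma \ref{time}, (\ref{decor}) and Bonferroni's inequality give $\PP(A_\al)\ge c\sum\pi_n-R(\ell)$. Averaging over the $N$ residue classes and using Lemma \ref{ratio}, we find
\[
\PP(A_\al)\ge\frac{c\,\ell}{(\log r)^3|\cN|}\sum_{n\in\cN}\pi_n-R(\ell)
\ge\frac{c\,r^{-1+\dd}}{(\log r)^3|\cN|}\sum_{n\in\cN}\PP(S_{n,\al}(n)>0)-R(\ell).
\]
By (\ref{mass}), $\sum_\al\PP(A_\al)\ge r^{-1+\dd/2}$. By Lemma \ref{pois}, $\PP(\bigcup A_\al)\ge cr^{-1+\dd/2}$. This is not summable along $r_j$, so $\bigcup A_\al$ occurs for infinitely many $j$. The first cell $\al$ for which $A_\al$ occurs is a function of $X^{(j)}$. By (\ref{past}), it eventually has $\zeta_\al\le1$. Hence, infinitely often, $\xi_n(\theta)\ge x_\al-2$ for some $\theta\in\al\cap\Theta_n$. Letting $\dd\to0$ in the four bounds proves Theorem \ref{T3}. $\Box$

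\section{Proof of Theorem \ref{T4}}\label{P4}
\subsection{Step 1: a dual formula}
By $(Hf)$ and Scheff\'e's lemma, $m(\theta)-\PP(Y\in B\mid Z=z)\to0$ uniformly. Hence $Pw_\theta^2\asymp h^d$ uniformly. The functions
\[
\varphi_\theta:=w_\theta\sqrt{2L(h)/(nPw_\theta^2)}
\]
form classes of VC type that satisfy (\ref{env}), with $P\varphi_\theta=0$ and $nP\varphi_\theta^2=2L(h)$. Write $\varphi_i:=\varphi_\theta(Y_i,Z_i)$. In this section, $o_\PP$ terms are uniform in $\theta$.

The proof of (\ref{first}) gives $\sup_\theta|\sum_{i\le n}\varphi_i|/(2L(h))\to1$ in probability. Fact \ref{F1}, applied in each cell to the squares with $V=o(\ell_\al)$ and $y=2\ell_\al$, gives $\sum\varphi_i^2=(2+o_\PP(1))L(h)$. As $\|\varphi_\theta\|_\infty\to0$, uniformly in $|u|\le2$,
\[
\Gamma_\theta(u):=\sum_{i\le n}\log(1+u\varphi_i)=u\sum_{i\le n}\varphi_i-u^2L(h)+o_\PP(L(h)).
\]
So, with probability tending to $1$, every $\Gamma_\theta$ has a maximiser $\hat u=\sum\varphi_i/(2L(h))+o_\PP(1)$ inside $(-2,2)$. Since $\Gamma'_\theta(\hat u)=0$, the weights $1/(n(1+\hat u\varphi_i))$ are admissible in the definition of $\mathcal R_n$. They are optimal, because all admissible weights satisfy $\prod np_i(1+\hat u\varphi_i)\le1$ by the inequality of means. Thus
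\[
\cL_n(\theta)=\Gamma_\theta(\hat u)=(\hat u^2+o_\PP(1))L(h).
\]
In particular, $T_n^*\to1$ in probability, and $b_n^*\to1$.

\subsection{Step 2: an application of Lemma \ref{gum}}
By Step 1, there is a sequence $\e_n\to0$ such that, with probability tending to $1$, every $\theta$ with $\cL_n(\theta)\ge b_n^*L(h)-\sqrt{L(h)}$ has $||\hat u|-1|<\e_n$. For bounded $x$, the inequality $\cL_n(\theta)>b_n^*L(h)+x$ then holds if and only if $\Gamma_\theta(u)>b_n^*L(h)+x$ for some rational $u$ with $||u|-1|<\e_n$.

For such $u$, put $\phi:=\log(1+u\varphi_\theta)$ and $a(\phi):=b_n^*L(h)-nP\phi$. These functions form classes of VC type that satisfy (\ref{env}). Taylor's formula gives $nP\phi=-(1+o(1))L(h)$ and $nP\phi^2=(2+o(1))L(h)$. Hence $a(\phi)=(2+o(1))L(h)$, and we have local models. Moreover,
\[
\Gamma_\theta(u)-b_n^*L(h)=X_{\tau_n}(\phi)-a(\phi)+(\tau_n-n)P\phi=X_{\tau_n}(\phi)-a(\phi)+o_\PP(1).
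\]
Lemma \ref{gum} therefore applies. As in Section \ref{P2}, the definition of $b_n^*$ forces $\sum\lambda_\al\to1$, and the choices $x_\al=x$ and $x_\al=x\ell_\al/L_n$ give the two assertions. $\Box$

\section{Proof of Proposition \ref{Pr}}\label{P5}
By (\ref{mass}), for large $n$ we have $b_n\le b$ if $\Lambda(n,[h_n,\mh_n],b;0)\to0$, and $b_n\ge b$ if this quantity tends to infinity. Here $b$ may depend on $n$.

We need one lower bound. Suppose that $\|\phi\|_\infty\to0$, $nP\phi^2\sim2L\to\infty$ and $b\to1$. Put $\Psi(\lambda):=nP(e^{\lambda\phi}-1-\lambda\phi)$, and choose $\lambda\to1$ with $\Psi'(\lambda)=2bL$. Under the intensity $e^{\lambda\phi}nP$, the variable $X_n(\phi)$ has mean $2bL$ and variance equivalent to $2L$. The Berry--Esseen error is $O(\|\phi\|_\infty L^{-1/2})$, so it falls in $(2bL,2bL+1]$ with probability at least $cL^{-1/2}$. Undoing the change of intensity,
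\begin{equation}\label{low}
\PP(X_n(\phi)>2bL)\ge cL^{-1/2}e^{\Psi(\lambda)-2\lambda bL}\ge cL^{-1/2}e^{-b^2L+\Psi(\lambda)-\lambda^2L}.
\end{equation}

\emph{Part (i).} Under these assumptions, $\|F_\al\|_\infty=O(1/\ell_\al)$, and the $o(1)$ in (\ref{var}) is $O(1/\ell_\al)$. So $\Psi(\lambda)=\lambda^2nP\phi^2/2+O(1)$ for $|\lambda|\le2$, and $nP\phi^2\le2\ell_\al+O(1)$.

Cover the functions $\pm\phi_{n,\theta}$, $\theta\in\al$, by $\ell_\al^C$ balls of radius $\ell_\al^{-1/2}$ in $L^2(nP)$. By Fact \ref{F1}, with the second bound in $\mathfrak m$, the oscillation of $X_n$ on all these balls is $O(1)$ outside an event of probability $e^{-2\ell_\al}$. Chernoff's bound with $\lambda=1$ at the centres gives, for $b\to1$,
\[
\PP\big(S_\al(n,[h_n,\mh_n],b;n)>0\big)\le\ell_\al^Ce^{-\ell_\al-2(b-1)\ell_\al}+e^{-2\ell_\al}.
\]
The sum over the cells tends to $0$ when $b=1+A\log L_n/L_n$ and $A$ is large.

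Conversely, choose $g$ and $z_0\in H$ with $\Delta^2(g,z_0)\|K\|_2^2\ge\sigma^2-1/L_n$. The functions $\Delta^2(g,\cdot)$ are uniformly $s$-H\"older. So $nP\phi_{n,\theta}^2=2L_n+O(1)$ for $h=\mh_n$ and $|z-z_0|\le L_n^{-1/s}$, $z\in H$. By convexity of $H$, these indices meet at least $cL_n^{-d/s}e^{L_n}$ cells. By (\ref{low}), $\Lambda(n,[h_n,\mh_n],b;0)\to\infty$ when $b=1-A\log L_n/L_n$ and $A$ is large. The almost sure statement follows from Theorem \ref{T3}.
\medskip

For the other two parts, take $d=1$, $Z$ uniform on $O=(-1,2)$ and independent of $Y$, $H=[0,1]$, a single function $g=0$ with $c_g=0$, and $K(u)=2(1-2|u|)^+$. If $\sup_H|d_g|=1$, then $nP\phi_{n,\theta}^2=2L(h)d_g(z)^2$.
\medskip

\emph{Part (ii).} Let $\e_n:=\max(3\dd_n,(\log n)^{-1/3})$. Take $d_g=1-\omega$, where $\omega$ is continuous and nondecreasing, $0\le\omega\le1$, $\omega(0)=0$, and $\omega(n^{-\e_n})\ge\e_n$ for large $n$. Such a function exists because $\e_n\to0$ and $n^{-\e_n}\to0$.

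At each level, $O(e^{(1-2\e_n)\ell_\al})$ cells have a location in $[0,n^{-\e_n}]$. To these, apply Fact \ref{F1} with $y=(1-\e_n)\ell_\al$. In the other cells, $d_g\le1-\e_n$, and we take $y=(1+\e_n)\ell_\al$. In both cases the threshold is at most $2\ell_\al(1-\e_n/2)+O(\sqrt{\ell_\al})$. The probabilities sum to at most $Ce^{-c\e_n\log n}\log n\to0$. Hence $b_n\le1-\e_n/3$.
\medskip

\emph{Part (iii).} Take $d_g=1$ and $\mh_n=n^{-\e}$ with $0<\e<1/4$. Let $T(I)$ and $b(I)$ be the analogues of $T_n$ and $b_n$ for a range $I$, and put
\[
I_1:=[n^{-1/2},n^{-\e}],\qquad I_2:=[n^{-3/4},n^{-1/2}],\qquad I_3(\eta):=[\eta,n^{-3/4}].
\]
By Corollary \ref{C1}, $T(I)=b(I)+O_\PP(1/\log n)$ for each of these ranges, provided that $\eta$ satisfies $(HV)$.

Take $b=1+\log L_n/(8L_n)$, and sum (\ref{low}) over the cells with $\ell_\al\le L_n(1+1/\log L_n)$. This gives $\Lambda(n,I_1,b;0)\ge cL_n^{1/4}/\log L_n\to\infty$, so $b(I_1)\ge b$. By part (i), $b(I_1)-1$ and $b(I_2)-1$ are $O(\log_2n/\log n)$, and the second bound does not involve $\e$. As $L_n=\e\log n$, we can fix $\e$ so small that $(b(I_1)-b(I_2))\log n\to\infty$.

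At $h=(\log n)^2/n$ we have $\phi\ge0$ and $nP\phi^3\asymp\sqrt{L(h)}$. So $\Psi(\lambda)-\lambda^2L\ge c\sqrt L$ in (\ref{low}), and $b(I_3(h))\ge1+c/\sqrt{\log n}$. For large $n$, the continuous function
\[
\eta\mapsto\E\arctan\big((T(I_3(\eta))-b(I_1))\log n\big)
\]
is therefore positive at $(\log n)^2/n$ and negative at $n^{-3/4}$. Let $\eta_n$ be a zero between these points. Choose integers $n_j$ with $n_{j+1}^{-3/4}\le\eta_{n_j}$ and $(\log n_{j+1})^2\ge n_j$, and set
\[
h_n:=\max\big\{\eta_{n_{j+1}},\ n_j\eta_{n_j}/n,\ (\log n)^2/n\big\},\qquad n_j\le n\le n_{j+1}.
\]
This sequence satisfies $(HV)$ with $p=\infty$, and $h_{n_j}=\eta_{n_j}$. Along $(n_j)$, the choice of $\eta_n$ forces $b(I_3(h_n))=b(I_1)+O(1/\log n)$. It follows that $L_n(T(I)-b_n)$ is tight both for $I=I_1$ and for $I=I_3(h_n)$.

Pass to a further subsequence along which the measures in Corollary \ref{C1} converge to $\mu$, and suppose that $\mu$ is a point mass at $u$. In the coordinate $L(h)/L_n$, one of the two ranges, say $I$, is at positive distance from $u$. Apply (\ref{form}) with $x_\al=x(\ell_\al/L_n)$, where $x(\cdot)$ is bounded and continuous, equals $-A$ on $I$, and equals $A$ at $u$. Letting $A\to\infty$ gives $L_n(T(I)-b_n)\to-\infty$ in probability, a contradiction. So $\mu$ is not a point mass. Then $x\mapsto\log\int e^{-ux}\mu(du)$ is strictly convex, whereas it would be affine for a law of Gumbel type. $\Box$

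\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.
\item Bickel, P.J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. \emph{Ann. Statist.} 1, 1071--1095.
\item Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334, 495--500.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014a). Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 1787--1818.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2014b). Gaussian approximation of suprema of empirical processes. \emph{Ann. Statist.} 42, 1564--1597.
\item D\"umbgen, L. and Spokoiny, V.G. (2001). Multiscale testing of qualitative hypotheses. \emph{Ann. Statist.} 29, 124--152.
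\item Ehrhard, A. (1983). Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53, 281--301.
\item Einmahl, U. and Mason, D.M. (2000). An empirical process approach to the uniform consistency of kernel-type function estimators. \emph{J. Theoret. Probab.} 13, 1--37.
\item Einmahl, U. and Mason, D.M. (2005). Uniform in bandwidth consistency of kernel-type function estimators. \emph{Ann. Statist.} 33, 1380--1403.
\item Mason, D.M. (2004). A uniform functional law of the logarithm for the local empirical process. \emph{Ann. Probab.} 32, 1391--1418.
\item Owen, A.B. (2001). \emph{Empirical Likelihood}. Chapman and Hall/CRC.
\item Pickands, J. (1969). An iterated logarithm law for the maximum in a stationary Gaussian sequence. \emph{Z. Wahrsch. Verw. Gebiete} 12, 344--353.
\item Proksch, K., Werner, F. and Munk, A. (2018). Multiscale scanning in inverse problems. \emph{Ann. Statist.} 46, 3569--3602.
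\item R\'ev\'esz, P. (1982). On the increments of Wiener and related processes. \emph{Ann. Probab.} 10, 613--622.
\item Sharpnack, J. and Arias-Castro, E. (2016). Exact asymptotics for the scan statistic and fast alternatives. \emph{Electron. J. Stat.} 10, 2641--2684.
\item Siegmund, D. and Yakir, B. (2000). Tail probabilities for the null distribution of scanning statistics. \emph{Bernoulli} 6, 191--213.
\item van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Varron, D. (2008). A limited in bandwidth uniformity for the functional limit law of the increments of the empirical process. \emph{Electron. J. Stat.} 2, 1043--1064.
\item Varron, D. and Van Keilegom, I. (2011). Uniform in bandwidth exact rates for a class of kernel estimators. \emph{Ann. Inst. Statist. Math.} 63, 1077--1102; arXiv:1201.5507.
\end{list}
\end{document}
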